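\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[]{Super-exponentially many extremal metrics for the first Laplace eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth metric on a closed surface is extremal for the first renormalized Laplace eigenvalue exactly when it is induced, up to scale, by a minimal immersion into a sphere by first eigenfunctions. We prove that along an arithmetic progression of genera $\gamma$ there are at least $(c\gamma)^{2\gamma}$ such metrics, which is the growth rate of the Euler characteristic of moduli space. We also prove that in every large genus the round four-sphere contains exponentially many pairwise non-conformal embedded minimal surfaces with first eigenvalue $2$ and uniformly bounded area.

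Both results come from one existence theorem. It attaches an embedded minimal surface by first eigenfunctions to every admissible word in the walls of a reflection chamber, with no gap assumption.
\end{abstract}

\maketitle

Let $\Sigma$ be a closed orientable surface of genus $\gamma$, and let $\bar\lambda_1(g)=\lambda_1(\Sigma,g)A_g(\Sigma)$. By the work of Nadirashvili \cite{nad} and El Soufi and Ilias \cite{ei}, a smooth metric is \emph{extremal} for $\bar\lambda_1$ if and only if, after rescaling, it is induced by a minimal immersion $\Sigma\to\Sp^n$ and $\lambda_1=2$. The coordinates of the immersion are then first eigenfunctions. Montiel and Ros \cite{mr} proved that a conformal class contains at most one such metric up to isometry, and they raised the problem of finding the classes that contain one.

The sphere carries one extremal metric and the torus carries two. Petrides \cite{pet} proved that $\bar\lambda_1$ has a maximizer, possibly with conical singularities, in every genus; see \cite{kps} for non-orientable surfaces. Further examples come from symmetry. They include the surfaces of Lawson \cite{law} and of Karcher, Pinkall and Sterling \cite{kpst}, by a theorem of Choe and Soret \cite{cs}, and the metrics on Riemann surfaces with large automorphism groups studied by Ros \cite{ros}. Karpukhin, Kusner, McGrath and Stern \cite{kkms} used equivariant optimization to show that the number of embedded examples in $\Sp^3$ grows at least linearly with $\gamma$.

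This paper asks how large the set of extremal metrics is. We count only smooth metrics, because singular ones come in continuous families already in genus two \cite{ns}. We are not aware of an earlier exponential lower bound.

\subsection*{Main existence results}

Let $N(\gamma)\in\mathbb N\cup\{\infty\}$ be the number of isometry classes of smooth extremal metrics of genus $\gamma$ with $\lambda_1=2$.

\begin{theo}\label{thm:super}
There are $q\in\mathbb N^\star$ and $c>0$ such that
$$N(\gamma)\ge (c\gamma)^{2\gamma}\qquad\text{for all large }\gamma\equiv1\pmod q .$$
More precisely, there is a closed embedded minimal surface $\Sigma_0\subset\Sp^{81}$ such that a uniformly random covering of $\Sigma_0$ of degree $d$ is connected and has $\lambda_1=2$, with probability tending to $1$ as $d\to\infty$.
\end{theo}

Up to the value of $c$, the quantity $(c\gamma)^{2\gamma}$ is the size of the Euler characteristic of moduli space \cite{hz}. The metrics of Theorem \ref{thm:super} are induced by multiple coverings of one surface. For embeddings we obtain an exponential bound, in every large genus and in a fixed sphere.

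\begin{theo}\label{thm:exp}
For every large $\gamma$ there are at least $2^{\gamma/43}$ closed embedded minimal surfaces of genus $\gamma$ in $\Sp^4$ that are linearly full, pairwise non-conformal, and have $\lambda_1=2$ and area at most $56\pi$. If $\gamma\equiv1\pmod4$, there are at least $2^{\gamma/4}\gamma^{-6}$ such surfaces with area at most $16\pi$.
\end{theo}

We now describe the construction behind both theorems. Split $\R^{n+1}$ orthogonally into \emph{blocks} $E_i$. Each block is either a line, with the group $A_1=\{\pm1\}$, or a plane, with the dihedral group $I_2(l)$ of order $2l$, $l\ge3$. We write $I_2(2)=A_1\times A_1$. Let $W$ be the product of these groups and $C=\prod C_i$ a closed chamber. Let $S=\bigsqcup S_i$ be the set of reflections in the walls of $C$; we call them \emph{letters}. We denote by $n_s$ the inward unit normal to the wall of $s$, and by $m_{st}$ the order of $st$.

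We assume that $S=\{x,y\}\sqcup S'$, where $x,y$ generate a factor $W_0=I_2(m)$ with $m\ge2$, and that some letter $c\in S'$ generates a factor $A_1$. Thus $W=W_0\times W'$ with $W'=\langle S'\rangle$. A word $v=(v_1,\dots,v_k)$ in the alphabet $S'$ is \emph{admissible} if consecutive letters are distinct and every letter of $S'$ occurs.

\begin{theo}\label{thm:word}
For every admissible word $v$ there is a $W$-invariant closed connected orientable embedded minimal surface $\Sigma_v\subset\Sp^n$ with the following properties.
\begin{enumerate}
\item $\Sigma_v\cap C$ is a closed disc whose sides lie on the walls of $x,y,v_1,\dots,v_k$, in this cyclic order.
\item $\Sigma_v$ is linearly full, $\lambda_1(\Sigma_v)=2$, and its area is at most $2\pi|W'|$.
\item Its genus is given by
\begin{equation}\label{eq:genus}
2-2\gamma=|W|\Big(1-\sum\Big(\frac12-\frac1{2m_{st}}\Big)\Big),
\end{equation}
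where the sum is over the pairs $(s,t)$ of cyclically consecutive letters of $(x,y,v_1,\dots,v_k)$.
\end{enumerate}
\end{theo}

\subsection*{Overview of variational approaches}

The main obstacle in eigenvalue optimization is the degeneration of conformal classes. In \cite{kkms} and \cite{pet} it is excluded by strict inequalities, obtained by increasing the topology of an optimizer. We follow this strategy on a polygon, where the degenerations are the collapses of sides.

For each conformal polygon we minimize the energy of maps into $\Sp^n$ that send each side into the prescribed mirror. We then maximize this minimum over the polygons. The inner problem is dual to an optimization of ground states, one for each block, so it needs no eigenvalue compactness theory. If a side has collapsed, we reopen it with length $\eps$. One ground state gains an amount of order $1/|\ln\eps|$, and all of them lose at most a power of $\eps$. A first-order perturbation then spreads the gain among the blocks. This works for every word, which produces the exponential count.

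The identification of the first eigenvalue uses reflections and nodal domains, in the spirit of \cite{cs}. The proof of embeddedness uses nodal sets on a planar quotient, as in \cite{che,fs,kkms}.

For Theorem \ref{thm:super} we need a surface whose coverings create no eigenvalue below $2$. We take the word in which each of $82$ commuting reflections occurs once. A contraction, based on an inequality of Haagerup type \cite{haa}, turns a function on a covering into a test map on the polygon. It applies to random coverings by the strong convergence theorem of Magee, Puder and van Handel \cite{mpvh}. Strong convergence was used to control new eigenvalues by Hide and Magee \cite{hm}, and to construct minimal surfaces in spheres by Song \cite{song}. The exponent $2\gamma$ arises from counting coverings, as in \cite{km}.

\subsection*{Side results and open questions}

The group $W=A_1^{n+1}$ gives exponentially many linearly full examples in $\Sp^n$ for every $n\ge4$, in the genera $1+2^{n-2}(k-2)$. The proof is the one given in Section \ref{sec:count}.

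Our results have three limits. They concern extremal metrics and give no new information on the maximizers of $\bar\lambda_1$. We prove the super-exponential bound only along an arithmetic progression. Finally, we do not know whether it holds for embeddings, nor whether $N(\gamma)$ is finite.

\subsection*{Organization of the paper}

Section \ref{sec:frame} sets up the variational problem. Section \ref{sec:max} shows that a maximal polygon keeps all its sides and carries a conformal map. Section \ref{sec:geom} proves Theorem \ref{thm:word}. Theorems \ref{thm:exp} and \ref{thm:super} are proved in Sections \ref{sec:count} and \ref{sec:cover}. Throughout, the Laplacian $\Delta$ is non-negative.

\section{Variational framework}\label{sec:frame}

\subsection{Labelled polygons}

Fix an admissible word $v$. Let $P$ be the closed unit disc, with $\partial P$ divided into three fixed closed arcs $I_x$, $I_y$, $O$. We parametrize $O$ by $[0,1]$, from $I_y$ to $I_x$, and set
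$$T_v=\{t:\ 0=t_0\le t_1\le\dots\le t_k=1\}.$$
For $t\in T_v$ we label $I_x$ by $x$, $I_y$ by $y$, and $[t_{j-1},t_j]$ by $v_j$. Let $\Gamma_s$ be the union of the arcs of positive length labelled $s$. Its connected components are the \emph{sides} of $P$. We define
$$\cH(t)=\{u\in H^1(P,\R^{n+1}):\ \langle u,n_s\rangle=0\text{ on }\Gamma_s\text{ for all }s\in S\}=\bigoplus_i\cH_i(t),$$
where $\cH_i(t)$ consists of the maps with values in $E_i$, and
$$E(t)=\inf\Big\{\int_P|du|^2:\ u\in\cH(t),\ |u|=1\Big\}.$$
This quantity is conformally invariant. By the Riemann mapping theorem, any Riemannian disc with piecewise smooth boundary labelled by $x,y,v_1,\dots,v_k$, with some $v_j$ possibly omitted, is conformally equivalent to $(P,t)$ for some $t\in T_v$.

Suppose that every $\Gamma_s$ is non-empty. We set
$$\Sigma=(W\times P)/\!\sim,\qquad (w,z)\sim(ws,z)\ \text{ for } z\in\Gamma_s .$$
This is a closed connected orientable surface. Schwarz reflection gives it a conformal structure in which $P$ has angle $\pi/m_{st}$ at a vertex between sides labelled $s$ and $t$. The group $W$ acts on $\Sigma$ with fundamental domain $P$. The stabilizer of $z\in P$ is generated by the labels of the sides through $z$.

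We fix a smooth $W$-invariant metric $g$ in this conformal class, and from now on we use it to define norms on $P\subset\Sigma$. The elements of $\cH(t)$ are then the restrictions to $P$ of the equivariant $H^1$ maps on $\Sigma$. We also set
$$\Sigma_s^+=\bigcup\{wP:\ \langle\cdot,n_s\rangle\ge0\text{ on }wC\}.$$
The boundary of $\Sigma_s^+$ is fixed by $s$, and $\Sigma=\Sigma_s^+\cup s\Sigma_s^+$.

There is a $1$-Lipschitz retraction $R:\R^{n+1}\to C$ that acts block by block, preserves norms, and maps each mirror $n_s^\perp$ into itself. On a line it is the absolute value. On a plane with $C_i=\{0\le\vartheta\le\pi/l\}$ it is $\rho e^{i\vartheta}\mapsto\rho e^{i\theta(\vartheta)}$. Here $\theta$ is continuous and $\pi$-periodic, equal to $\vartheta$ on $[0,\pi/l]$, and affine on $[\pi/l,\pi]$. Composition with $R$ preserves $\cH(t)$ and does not increase the energy.

\begin{prop}\label{prop:E}
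The infimum $E(t)$ is attained by a map with values in $C$, and $E(t)\le2\pi/m$. It is positive if and only if every $\Gamma_s$ is non-empty. The function $E$ attains its maximum on $T_v$.
\end{prop}

\begin{proof}
Consider the spherical triangle cut out by $C$ in the unit sphere of $\mathrm{span}(n_x,n_y,n_c)$. Its area is $\pi/m$. Map $P$ onto it conformally or anticonformally, with $I_x,I_y,O$ sent to the walls of $x,y,c$. This map is admissible for every $t$ and has energy $2\pi/m$. Minimizers exist by the direct method, and we compose them with $R$. A constant unit vector is admissible exactly when some $\Gamma_s$ is empty.

It remains to prove that $E$ is upper semi-continuous. Let $u$ be a minimizer for $t$ with values in $C$. To each point $z\in\{t_0,\dots,t_k\}\subset O$ we attach a unit vector $e_z\in C\cap\mathrm{span}(n_x,n_y)$. We take it in the wall of $y$ if $z=t_0$, and in the wall of $x$ otherwise. It lies in the walls of all letters of $S'$.

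Let $\eta$ be a logarithmic cut-off function that vanishes near $z$, equals $1$ outside a small neighbourhood of $z$, and has small energy. Near $z$ we replace $u$ by
$$\frac{\eta u+(1-\eta)e_z}{|\eta u+(1-\eta)e_z|}.$$
Two vectors of $C$ have a non-negative scalar product, so the denominator is at least $1/\sqrt2$. The energy therefore increases by an arbitrarily small amount. The new map is admissible for all $t'$ close to $t$.
\end{proof}

\subsection{Ground states}

We assume again that every $\Gamma_s$ is non-empty. Let $\mu=V\,dA_g$, where $V\ge0$ is smooth, invariant and positive on a dense set. For each block we set
$$\nu_i=\inf_{u\in\cH_i(t)\setminus\{0\}}\frac{\int_P|du|^2}{\int_P|u|^2d\mu}.$$

\begin{lem}\label{lem:ground}
The minimizers for $\nu_i$ span a line. It is generated by a smooth equivariant solution $\psi_i$ of $\Delta\psi_i=\nu_iV\psi_i$ with $\psi_i(P)\subset C_i$. For $s\in S_i$,
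\begin{equation}\label{eq:pos}
\langle\psi_i,n_s\rangle>0\ \text{ on }P\setminus\Gamma_s,\qquad d\langle\psi_i,n_s\rangle\ne0\ \text{ on }\Gamma_s .
\end{equation}
If $\psi\not\equiv0$ is an equivariant solution of $\Delta\psi=\nu V\psi$ with $\psi(P)\subset C_i$, then $\nu=\nu_i$.
\end{lem}

\begin{proof}
We first prove \eqref{eq:pos} for any $\psi$ as in the last sentence. The function $h=\langle\psi,n_s\rangle$ is non-negative and superharmonic on $\Sigma_s^+$. The stabilizer of a point of $P\setminus\Gamma_s$ is generated by letters other than $s$. Hence the connected set $P\setminus\Gamma_s$ lies in the interior of $\Sigma_s^+$.

If $h$ vanished at a point of this set, the strong maximum principle and unique continuation would give $h\equiv0$ on $\Sigma$. The span of $\psi(\Sigma)$ would then be a proper invariant subspace of the irreducible block $E_i$, so $\psi\equiv0$. This proves the first part of \eqref{eq:pos}. Near a point of $\Gamma_s$, the set $\Sigma_s^+$ is one side of a smooth curve on which $h=0$. Hopf's lemma gives the second part.

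The space $\cH_i(t)$ contains no non-zero constant, so $\nu_i$ is positive and attained. Minimizers extend to smooth equivariant solutions. If $f\not\equiv0$ is a minimizer, so is $R\circ f$. By \eqref{eq:pos}, $R\circ f$ avoids $n_s^\perp$ in the interior of $P$, and therefore so does $f$. Thus for an interior point $z$, the linear form $f\mapsto\langle f(z),n_s\rangle$ is injective on the space of minimizers. This space is a line.

Finally, $\langle\psi,\psi_i\rangle>0$ in the interior of $P$. The two maps are not orthogonal in $L^2(\mu)$, so $\nu=\nu_i$.
\end{proof}

Now let $\Phi$ be a minimizer for $E(t)$ with values in $C$, extended equivariantly to $\Sigma$. Averaging variations over $W$ shows that $\Phi$ is weakly harmonic, so it is smooth \cite{hel}. It is non-constant and real analytic in conformal coordinates, so $V=|d\Phi|_g^2$ is positive on a dense set. From now on we use this $V$, and we set
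$$Q(u)=\int_P|du|^2-\int_P|u|^2d\mu .$$
Notice that $\mu(P)=E(t)$.

\begin{lem}\label{lem:Q}
We have $\nu_i\ge1$ for every block, with equality for at least one. In particular $Q\ge0$ on $\cH(t)$.
\end{lem}

\begin{proof}
Let $\Phi_i$ be the component of $\Phi$ in $E_i$. If $\Phi_i\not\equiv0$, then $\Delta\Phi_i=V\Phi_i$, and $\nu_i=1$ by Lemma \ref{lem:ground}. Suppose that $\Phi_i\equiv0$, and let $\xi$ be a smooth equivariant map into $E_i$. The admissible map $(\Phi+\sigma\xi)/\sqrt{1+\sigma^2|\xi|^2}$ has energy $E(t)+\sigma^2Q(\xi)+O(\sigma^4)$. Hence $Q(\xi)\ge0$.
\end{proof}

\section{Maximal polygons}\label{sec:max}

In this section $t$ is a maximum point of $E$ on $T_v$. Since $E(t)>0$, every $\Gamma_s$ is non-empty. We keep the notation $\Sigma,g,\mu,Q,\psi_i$ and set $\cI_0=\{i:\nu_i=1\}$.

We call a set $\cI\subset\cI_0$ \emph{balanced} if there are numbers $\kappa_i\ge0$, $i\in\cI$, such that
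$$\Psi=\sum_{i\in\cI}\sqrt{\kappa_i}\,\psi_i$$
is weakly conformal and $|\Psi|=1$. In that case $\Delta\Psi=V\Psi$, so $\Psi$ is a branched minimal immersion and $|d\Psi|^2=V$.

\begin{prop}\label{prop:max}
The set $\cI_0$ is balanced and contains every block, and all the $\kappa_i$ are positive. Moreover $t_0<t_1<\dots<t_k$.
\end{prop}

\subsection{First variations}

\begin{cl}\label{cl:active}
If $\cI$ is balanced, then it contains every block and all the $\kappa_i$ are positive.
\end{cl}

\begin{proof}
Suppose that $\Psi$ has no component in some block $E_i$, and let $s\in S_i$. Then $\Psi\circ s=\Psi$, so the normal derivative of $\Psi$ vanishes along $\Gamma_s$. By conformality $d\Psi=0$ along $\Gamma_s$. But $\Psi$ is non-constant, so its branch points are isolated.
\end{proof}

Let $b$ be a smooth invariant symmetric $2$-tensor, and let $f$ be a smooth invariant function with $\int_Pf\,d\mu=0$. For small $\sigma\ge0$ we set $g_\sigma=g+\sigma b$ and
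$$Q_\sigma(u)=\int_P|du|_{g_\sigma}^2dA_{g_\sigma}-\int_P|u|^2(1+\sigma f)\,d\mu .$$
Then $Q_\sigma(\psi_i)=\sigma q_i+O(\sigma^2)$ for $i\in\cI_0$, where
$$q_i=-\int_P\Big\langle d\psi_i\otimes d\psi_i-\tfrac12|d\psi_i|^2g,\ b\Big\rangle dA_g-\int_Pf|\psi_i|^2d\mu .$$

\begin{cl}\label{cl:sep}
If $\cI\subset\cI_0$ is non-empty and not balanced, we can choose $(b,f)$ such that $q_i>0$ for all $i\in\cI$.
\end{cl}

\begin{proof}
The vectors $(q_i)_{i\in\cI}$ form a linear subspace of $\R^{\cI}$. If it misses the open positive orthant, it is orthogonal to some non-zero vector $\kappa$ with non-negative entries. Varying $b$ shows that $\sum\sqrt{\kappa_i}\psi_i$ is weakly conformal. Varying $f$ shows that $\sum\kappa_i|\psi_i|^2$ is constant. After rescaling $\kappa$, we find that $\cI$ is balanced.
\end{proof}

\subsection{Releasing a short arc}

Fix $(b,f)$ and a point $p\in\partial P$. Let $J_\eps\subset\partial P$ be a closed arc of length $\eps$ containing $p$; we allow $\eps=0$. Let $\cH_i^\eps$ be the space of maps $u\in H^1(P,E_i)$ with $\langle u,n_s\rangle=0$ on $\Gamma_s\setminus J_\eps$ for all $s\in S_i$. We write $\|\cdot\|$ for the $H^1(P,g)$ norm.

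\begin{cl}\label{cl:release}
There are $\delta,A>0$ such that the following holds for all small $\sigma,\eps\ge0$ and all $u\in\cH_i^\eps$. If $i\notin\cI_0$, then $Q_\sigma(u)\ge\delta\|u\|^2$. If $i\in\cI_0$ and $u=\alpha\psi_i+u'$ with $u'\perp\psi_i$ in $L^2(\mu)$, then
\begin{equation}\label{eq:release}
Q_\sigma(u)\ge(\sigma q_i-A\sigma^2-A\eps)\,\alpha^2+\delta\|u'\|^2 .
\end{equation}
\end{cl}

\begin{proof}
Let $i\in\cI_0$. We first show that $Q(u')\ge3\delta\|u'\|^2$ for some $\delta>0$ and all small $\eps$. Otherwise there are $\eps_j\to0$ and $u_j\in\cH_i^{\eps_j}$, orthogonal to $\psi_i$, with $\|u_j\|=1$ and $\limsup Q(u_j)\le0$. By compactness of the trace, a weak limit $u_\infty$ belongs to $\cH_i(t)$. It is orthogonal to $\psi_i$ and $Q(u_\infty)\le0$, so $u_\infty=0$ by Lemma \ref{lem:ground}. Then $u_j\to0$ in $L^2$ and $Q(u_j)\to1$, a contradiction. The same argument, without the orthogonality condition, applies when $i\notin\cI_0$.

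By equivariance, the normal derivative $\partial_N\psi_i$ is parallel to $n_s$ on $\Gamma_s$ when $s\in S_i$, and it vanishes on the other sides. Hence
$$|Q(\psi_i,u')|=\Big|\int_{J_\eps}\langle\partial_N\psi_i,u'\rangle\Big|=O(\eps^{1/2})\,\|u'\| .$$
The bilinear form $Q_\sigma-Q$ has norm $O(\sigma)$ on $H^1$. This settles the case $i\notin\cI_0$. For $i\in\cI_0$ it gives
$$Q_\sigma(u)\ge\big(\sigma q_i-O(\sigma^2)\big)\alpha^2-O(\sigma+\eps^{1/2})\,|\alpha|\,\|u'\|+2\delta\|u'\|^2,$$
and Young's inequality yields \eqref{eq:release}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:max}}

We use the following observation twice. Suppose that $(P,g_\sigma)$, possibly with a new label on $J_\eps$, is conformally equivalent to $(P,t')$ with $t'\in T_v$. Suppose also that $Q_\sigma(u)>0$ for all $u\not\equiv0$ satisfying the boundary conditions of this labelled polygon. Taking for $u$ a minimizer for $E(t')$, we get
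\begin{equation}\label{eq:contra}
E(t')>\int_P(1+\sigma f)\,d\mu=E(t),
\end{equation}
which contradicts the maximality of $t$.

\medskip
\noindent\textbf{Step 1:} $\cI_0$ is balanced.

\medskip
\noindent\textbf{Proof of Step 1:} Otherwise we choose $(b,f)$ by Claim \ref{cl:sep}. Claim \ref{cl:release} with $\eps=0$ shows that $Q_\sigma$ is positive definite on $\cH(t)$ for small $\sigma>0$. This gives \eqref{eq:contra}.

\medskip
By Claim \ref{cl:active}, the first sentence of the proposition follows. We now assume, by contradiction, that $t_{j-1}=t_j$ for some $j$.

\medskip
\noindent\textbf{Step 2:} There are a letter $s$, a point $p\in O\setminus\Gamma_s$ and arcs $J_\eps\subset O$ containing $p$, such that relabelling $J_\eps$ by $s$ gives a labelling in $T_v$ for all small $\eps$.

\medskip
\noindent\textbf{Proof of Step 2:} Consider a maximal string of consecutive letters of $v$ whose arcs have collapsed to a point $p_0$. Let $s_-,s_+\in S$ be the labels of the arcs of positive length just before and just after $p_0$.

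If the string contains a letter $s\notin\{s_-,s_+\}$, we take $p=p_0$ and reopen the arc of that letter as a subarc of $O$ with endpoint $p_0$.

Otherwise the string contains only $s_-$ and $s_+$. Consecutive letters are distinct, so it begins with $s_+$ and ends with $s_-$, and these are distinct letters of $S'$. The word $v$ thus contains $s_-,s_+,s_-,s_+$ as a subword, where the middle two letters belong to the string. We take $s=s_-$, and for $p$ an interior point of the arc that follows $p_0$. The part of that arc before $J_\eps$ is assigned to the first of these two occurrences of $s_+$.

\medskip
\noindent\textbf{Step 3:} We reach a contradiction.

\medskip
\noindent\textbf{Proof of Step 3:} Let $i_0$ be the block containing $s$. By Claim \ref{cl:active}, the set of all the other blocks is not balanced. Claim \ref{cl:sep} gives $(b,f)$ with $q_i>0$ for all $i\ne i_0$. We relabel $J_\eps$ by $s$ and take $\sigma=|\ln\eps|^{-2}$. A map satisfying the new boundary conditions has its components in the spaces $\cH_i^\eps$.

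For $i\ne i_0$, \eqref{eq:release} shows that $Q_\sigma$ is positive definite on $\cH_i^\eps$ when $\eps$ is small.

Let $u=\alpha\psi_{i_0}+u'\in\cH_{i_0}^\eps$ satisfy the new condition $\langle u,n_s\rangle=0$ on $J_\eps$. Since $p\notin\Gamma_s$, \eqref{eq:pos} shows that $\langle\psi_{i_0},n_s\rangle$ is bounded below on $J_\eps$ by a positive constant. The mean of $|u'|$ on a boundary arc of length $\eps$ is $O(|\ln\eps|^{1/2})\|u'\|$, by the standard capacity estimate. Therefore
$$\alpha^2\le O(|\ln\eps|)\,\|u'\|^2 .$$
Then \eqref{eq:release} gives
$$Q_\sigma(u)\ge\delta\|u'\|^2-O(\sigma)\,\alpha^2\ge\big(\delta-O(|\ln\eps|^{-1})\big)\|u'\|^2 .$$
This is positive unless $u'=0$, and in that case $\alpha=0$ as well. We obtain \eqref{eq:contra}, and the proposition is proved. \qed

\section{The first eigenvalue and embeddedness}\label{sec:geom}

Let $\Psi:\Sigma\to\Sp^n$ be the equivariant branched minimal immersion given by Proposition \ref{prop:max}. It satisfies $\Psi(P)\subset C$. Its induced area measure is $\mu/2$, so its area is
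$$|W|\,E(t)/2\le2\pi|W'| .$$
It has a non-zero component in each block. The blocks are pairwise non-isomorphic irreducible representations, so $\Psi$ is linearly full. Formula \eqref{eq:genus} is Euler's formula for the tiling of $\Sigma$ by copies of $P$.

We set $h_s=\langle\Psi,n_s\rangle$. By \eqref{eq:pos} and the maximum principle, $h_s$ is positive in the interior of $\Sigma_s^+$. We recall Barta's inequality: if $\Delta h=Vh$ has a positive solution on an open set $U$, then
\begin{equation}\label{eq:barta}
\int_U|du|^2\ge\int_Uu^2d\mu\qquad\text{for all }u\in H^1_0(U).
\end{equation}

\subsection{The first eigenvalue}

\begin{prop}\label{prop:first}
The equation $\Delta u=\nu Vu$ has no non-zero solution on $\Sigma$ with $0<\nu<1$.
\end{prop}

\begin{proof}
Let $u$ be such a solution. For $s\in S$, the solution $u-u\circ s$ vanishes on $\partial\Sigma_s^+$. By \eqref{eq:barta} with $h=h_s$, it vanishes identically. Hence $u$ is $W$-invariant, and it changes sign on $P$.

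Let $\Omega$ be a connected component of $\{u\ne0\}$ in $P$. Suppose that $\Omega$ does not meet $\Gamma_s$, for some $s\in S_i$. Choose a non-zero vector $e\in E_i$ lying in the mirror of the other letter of $S_i$, if there is one. Then $u\mathbf 1_\Omega\,e\in\cH_i(t)$ and
$$Q(u\mathbf 1_\Omega\,e)=(\nu-1)|e|^2\int_\Omega u^2d\mu<0,$$
which contradicts Lemma \ref{lem:Q}.

Thus a positive component and a negative component both meet the interiors of $I_x$, $I_y$ and $O$. These two components and the exterior of the disc $P$ are three disjoint connected sets, each adjacent to the same three disjoint arcs. This gives a planar drawing of the graph $K_{3,3}$, which is impossible.
\end{proof}

\subsection{Embeddedness}

Let $o=I_x\cap I_y$ and $D=\bigcup_{w\in W_0}wP$. This is a closed disc with centre $o$, and it is a fundamental domain for $W'$. Let $X$ be the component of $\Psi$ in the plane $\mathrm{span}(n_x,n_y)$, and let $h=h_c$. By \eqref{eq:pos}, $h$ is positive in the interior of $D$, and $X$ vanishes in $D$ only at $o$.

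By Proposition \ref{prop:first} and Courant's theorem, each function
$$F=\langle\xi,X\rangle+\beta h,\qquad(\xi,\beta)\ne0,$$
has exactly two nodal domains on $\Sigma$.

\begin{cl}\label{cl:loc}
No such $F$ vanishes together with its differential at an interior point of $D$. Consequently $X/h$ is a local diffeomorphism in the interior of $D$, and $\Psi$ is an immersion.
\end{cl}

\begin{proof}
Write $W'=\langle c\rangle\times W''$. The function $F$ descends to the surface with boundary $\Sigma/W''=D\cup cD$. Its interior $U$ is an open subset of the double of $D$, which is a sphere. The sets $\{F>0\}$ and $\{F<0\}$ are connected in $\Sigma/W''$, hence in $U$.

If $F(z)=0$ and $dF(z)=0$, then at least four sectors of alternating signs meet at $z$ \cite{che}. Take four consecutive ones. Join the two positive sectors inside $\{F>0\}$, and the two negative sectors inside $\{F<0\}$. We get two closed curves in a sphere that cross at $z$ and meet nowhere else. This is impossible.

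If $d\langle\xi,X/h\rangle$ vanished at an interior point $z$ for some $\xi\ne0$, the choice $\beta=-\langle\xi,X/h\rangle(z)$ would contradict what we just proved. So $X/h$ is a local diffeomorphism, and $\Psi$ has no branch point in the interior of $D$. It has none on the sides of $P$ either, by \eqref{eq:pos}.
\end{proof}

\begin{cl}\label{cl:inj}
The map $\Psi$ is injective.
\end{cl}

\begin{proof}
Let $\xi\ne0$ and $F=\langle\xi,X\rangle$. This function is $W'$-invariant, so it has exactly two nodal domains in $D$. By Claim \ref{cl:loc} and the local structure of nodal sets on $\Sigma$, its zero set in the interior of $D$ consists of finitely many disjoint smooth curves. Each of them is either closed or has its ends on $\partial D$.

Suppose that one of these curves is closed or has two equal ends. It then encloses a nodal domain $\Omega$ with $F\mathbf 1_\Omega\in H_0^1(D)$. This function realizes equality in \eqref{eq:barta}, so it solves the equation in the interior of $D$. It also vanishes on an open set, which contradicts unique continuation.

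Hence each curve separates $D$ and has two distinct ends. As there are two nodal domains, there is exactly one curve. Near a zero on $\partial D$, the function $F$ takes both signs in $\Sigma$, and by invariance it takes both signs in $D$. Such a zero is therefore an end of this curve. We conclude that $Z_\xi=\{F=0\}\cap D$ is a closed simple arc.

Along $Z_\xi$, the vector $X$ lies on the line $\xi^\perp$, and we regard it as a real number. By Claim \ref{cl:loc}, $X/h$ is strictly monotone on the interior of $Z_\xi$. Since $h\ge0$ and $(X,h)$ never vanishes on $D$, the argument of $(X,h)$ is continuous and strictly monotone on all of $Z_\xi$. Two points of $D$ with the same value of $(X,h)$ lie on a common arc $Z_\xi$, so they coincide. In particular $\Psi$ is injective on $P$.

Finally, suppose that $\Psi(wz)=\Psi(z')$ with $z,z'\in P$ and $w\in W$. The chamber $C$ meets each orbit once, so $\Psi(z)=\Psi(z')$ and $z=z'$. Moreover $w$ fixes $\Psi(z)$. The stabilizer of $\Psi(z)$ is generated by the letters $s$ with $h_s(z)=0$, that is, with $z\in\Gamma_s$. Hence $wz=z$.
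\end{proof}

We set $\Sigma_v=\Psi(\Sigma)$. Then $\Sigma_v\cap C=\Psi(P)$, and all the sides are present by Proposition \ref{prop:max}. The induced area measure is $\mu/2$, so Proposition \ref{prop:first} says that $\lambda_1(\Sigma_v)=2$. Theorem \ref{thm:word} is proved.

\section{Counting embedded surfaces}\label{sec:count}

We prove Theorem \ref{thm:exp}. Let $W$ have five letters. The word $v$ can be read on the boundary of $\Sigma_v/W$, once we know the five anticonformal involutions by which the letters act. A Riemann surface of genus $\gamma\ge2$ has at most $168(\gamma-1)$ conformal or anticonformal automorphisms. Therefore
\begin{equation}\label{eq:mult}
\text{at most $(168\gamma)^5$ words give the same conformal class of genus $\gamma$.}
\end{equation}

First let $W=A_1^5$, so that $|W'|=8$. There are $3\cdot2^{k-1}-6$ admissible words of length $k\ge2$. By \eqref{eq:genus} they give the genus $\gamma=4k-7$. Together with \eqref{eq:mult}, this proves the second assertion of the theorem.

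To reach all genera, we take $W=I_2(3)\times A_1\times I_2(l)$ with $l\in\{3,5,7\}$. The three factors are generated by $\{x,y\}$, $\{c\}$ and $\{a,a'\}$. The area is at most $8\pi l\le56\pi$. Suppose that the polygon has $p$ right angles and $r$ vertices between $a$ and $a'$. Since $|W|=24l$, \eqref{eq:genus} reads
\begin{equation}\label{eq:g2}
\gamma=1-8l+3\big(lp+2(l-1)r\big).
\end{equation}
Given a large $\gamma$, choose $l\in\{3,5,7\}$ such that $3$ divides $\gamma-1+8l$. Since $2(l-1)$ is prime to $l$, we can then solve \eqref{eq:g2} in integers with $1\le r\le l$ and $p\ge\gamma/21-O(1)$.

Write $p=2j+1$ or $p=2j+2$, and consider the words
$$v=u_0\,c\,u_1\,c\cdots c\,u_j .$$
Here $u_0$ is empty if $p$ is odd and $u_0=a$ if $p$ is even. Each of $u_1,\dots,u_{j-1}$ is an arbitrary letter in $\{a,a'\}$, and $u_j=aa'aa'\cdots$ has length $r+1$. These words are admissible and have the required values of $p$ and $r$. There are $2^{j-1}\ge2^{\gamma/42-O(1)}$ of them. By \eqref{eq:mult}, they give at least $2^{\gamma/43}$ conformal classes when $\gamma$ is large. \qed

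\section{Random coverings}\label{sec:cover}

We prove Theorem \ref{thm:super}. Let $r=82$ and $W=A_1^r$, with letters $s_1,\dots,s_r$ whose normals form the standard basis of $\R^r$. We take $x=s_1$, $y=s_2$ and $v=(s_3,\dots,s_r)$. Let $\Sigma_0=\Sigma_v\subset\Sp^{r-1}$. Its genus is $\gamma_0=1+q$, where $q=2^{r-3}(r-4)$.

The polygon $P$ is a right-angled $r$-gon. Lemma \ref{lem:Q} says that
\begin{equation}\label{eq:base}
Q(u)\ge0\quad\text{for all }u\in H^1(P,\R^r)\text{ with }u_i=0\text{ on }\Gamma_{s_i},\ 1\le i\le r .
\end{equation}
Let
$$\cW=\langle s_1,\dots,s_r\mid s_i^2,\ (s_is_{i+1})^2,\ i\in\mathbb Z/r\mathbb Z\rangle$$
be the Coxeter group of this polygon. It acts on the universal covering $\tilde\Sigma_0$ with fundamental domain $P$, and $K=\pi_1(\Sigma_0)$ is the kernel of $\cW\to W$.

\subsection{A contraction}

\begin{lem}\label{lem:contr}
Let $\pi$ be an orthogonal representation of $\cW$ on a Euclidean space $\mathcal V$, such that
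\begin{equation}\label{eq:haag}
\Big\|\sum_ia_i\,\pi(s_i)\Big\|\le3|a|\qquad\text{for all }a\in\R^r .
\end{equation}
If $F\in H^1(P,\mathcal V)$ satisfies $\pi(s_i)F=F$ on $\Gamma_{s_i}$ for all $i$, then
$$\int_P|dF|^2\ge\int_P|F|^2d\mu .$$
\end{lem}

\begin{proof}
By \eqref{eq:haag}, the vector $B(\xi,\eta)=(\langle\pi(s_i)\xi,\eta\rangle)_i\in\R^r$ satisfies $|B(\xi,\eta)|\le3|\xi||\eta|$. For a unit vector $\xi\in\mathcal V$ we set
$$\beta(\xi)=(1,\dots,1)-B(\xi,\xi),\qquad\Pi(\xi)=\frac{\beta(\xi)}{|\beta(\xi)|}.$$
We have $|\beta|\ge\sqrt{82}-3>6$. The operators $\pi(s_i)$ are symmetric, so $|d\beta(\eta)|=2|B(\xi,\eta)|\le6|\eta|$. Hence $\|d\Pi\|\le1$.

The homogeneous extension $\hat\Pi(\xi)=|\xi|\,\Pi(\xi/|\xi|)$ is therefore $1$-Lipschitz and preserves norms. Its $i$-th component vanishes when $\pi(s_i)\xi=\xi$. It remains to apply \eqref{eq:base} to $u=\hat\Pi\circ F$.
\end{proof}

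The regular representation $\lambda_{\cW}$ satisfies \eqref{eq:haag} with the constant $2\sqrt2$. Indeed, the generators of even index generate a free product of groups of order two, and so do those of odd index. In such a free product, let $P_s$ be the projection onto the reduced words beginning with $s$, and let $A_s=P_s\lambda(s)$. Then $\lambda(s)=A_s+A_s^*$, and the $A_s$ have orthogonal ranges. Hence $\|\sum a_s\lambda(s)\|\le2|a|$. Adding the bounds for the two parities, we obtain
\begin{equation}\label{eq:reg}
\Big\|\sum_ia_i\,\lambda_{\cW}(s_i)\Big\|\le2\sqrt2\,|a| .
\end{equation}

\subsection{The spectrum of a random covering}

Let $\varphi$ be uniformly distributed in $\mathrm{Hom}(K,\mathfrak S_d)$, and let $\Sigma_\varphi\to\Sigma_0$ be the associated covering of degree $d$. Let $\rho_\varphi$ be the representation of $K$ on the space $\R^d_0$ of vectors with zero sum. We use the following result.

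\begin{theo}[Magee--Puder--van Handel \cite{mpvh}]\label{thm:mpvh}
Let $K$ be the fundamental group of a closed orientable surface of genus at least $2$. For every $z\in\mathbb C[K]$, $\|\rho_\varphi(z)\|\to\|\lambda_K(z)\|$ in probability as $d\to\infty$.
\end{theo}

It is standard that the same conclusion then holds for every matrix with entries in $\mathbb C[K]$.

Let $\pi_\varphi$ be the representation of $\cW$ induced from $\rho_\varphi$. It acts by right translations on
$$\mathcal V=\{\xi:\cW\to\R_0^d:\ \xi(kw)=\rho_\varphi(k)\xi(w)\text{ for all }k\in K\}.$$
For fixed $a$, the operator $\sum a_i\pi_\varphi(s_i)$ is the image under $\rho_\varphi$ of a fixed $|W|\times|W|$ matrix with entries in $\R[K]$. The image of this matrix under $\lambda_K$ is $\sum a_i\lambda_{\cW}(s_i)$.

Fix a finite $\frac1{30}$-net in the unit sphere of $\R^r$. By Theorem \ref{thm:mpvh} and \eqref{eq:reg}, with probability tending to $1$ we have $\|\sum a_i\pi_\varphi(s_i)\|\le2.9$ for all $a$ in the net. The supremum $M$ of this seminorm on the unit sphere then satisfies $M\le2.9+M/30$. So \eqref{eq:haag} holds for $\pi_\varphi$. We call such a $\varphi$ \emph{good}.

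The spectrum of $\Sigma_\varphi$ is the union of the spectrum of $\Sigma_0$ and the spectrum on functions with zero sum on the fibres. Such a function is a map $f:\tilde\Sigma_0\to\R_0^d$ with $f(kz)=\rho_\varphi(k)f(z)$. We define $F:P\to\mathcal V$ by $F(z)(w)=f(wz)$. Then $\pi_\varphi(s_i)F=F$ on $\Gamma_{s_i}$. If $\varphi$ is good, Lemma \ref{lem:contr} gives
$$\int_{\Sigma_\varphi}|df|^2=\int_P|dF|^2\ge\int_P|F|^2d\mu=2\int_{\Sigma_\varphi}f^2dA,$$
where $dA$ is the induced area measure. Thus all new eigenvalues are at least $2$. It follows that $\Sigma_\varphi$ is connected and that $\lambda_1(\Sigma_\varphi)=2$. Its metric is smooth and extremal, and its genus is $\gamma=1+qd$.

\subsection{Conclusion}

The Frobenius--Mednykh formula gives
$$|\mathrm{Hom}(K,\mathfrak S_d)|=(d!)^{2\gamma_0-1}\sum_\chi\chi(1)^{2-2\gamma_0}\ge(d!)^{2\gamma_0-1},$$
where $\chi$ runs over the irreducible characters of $\mathfrak S_d$. For large $d$, at least half of these homomorphisms are good. A conjugacy class has at most $d!$ elements, so we obtain at least $\frac12(d!)^{2q}$ pairwise non-isomorphic good coverings.

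We must pass from coverings to isometry classes. The isometry group $G$ of $\tilde\Sigma_0$ is a closed group of conformal and anticonformal automorphisms of the disc, and it contains the cocompact lattice $K$. Its Lie algebra is an $\mathrm{Ad}(K)$-invariant subspace of $\mathfrak{sl}_2(\R)$. By Zariski density, it is either $0$ or $\mathfrak{sl}_2(\R)$. In the second case $\Sigma_0$ would have constant curvature, which is negative by Gauss--Bonnet. But a round sphere contains no minimal surface of constant negative curvature, by Bryant's theorem \cite{bry}. Hence $G$ is discrete, and the index $[G:K]$ is finite.

Two coverings, given by subgroups $K_1,K_2\subset K$, are isometric only if $K_2=hK_1h^{-1}$ for some $h\in G$. The conjugacy class of $K_2$ in $K$ depends only on the coset $Kh$. So each isometry class comes from at most $[G:K]$ non-isomorphic coverings. For $\gamma=1+qd$ with $d$ large, we conclude that
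$$N(\gamma)\ge\frac{(d!)^{2q}}{2[G:K]}\ge\frac1{2[G:K]}\Big(\frac{\gamma-1}{eq}\Big)^{2\gamma-2}\ge(c\gamma)^{2\gamma}$$
for a constant $c>0$. Theorem \ref{thm:super} is proved. \qed

\end{document}
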